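\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\rmod}[1]{\mathrm{mod}\textrm{-}{#1}}
\newcommand{\FD}{\mathcal{F}(\Delta)}
\newcommand{\veps}{\varepsilon}

\title{Highest Weight Categories with a Duality but No Cellular Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

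\begin{document}

\begin{abstract}
We compare three conditions on the module category of a split quasi-hereditary
algebra $A$: (I) it has a standard duality in the sense of Bellamy and Thiel,
(II) it has a strong duality, that is, an involutive duality preserving the simple
modules, (III) it has some anti-autoequivalence preserving the simple modules.
By counting symmetric bilinear forms, we prove that (I) holds precisely when $A$ is
Morita equivalent to a cellular algebra. We then show that, over every field,
(II) does not imply (I) and (III) does not imply (II). In particular, a
quasi-hereditary algebra with an involution preserving all simple modules need not be
Morita equivalent to a cellular algebra. In characteristic not $2$, this can happen with
three simple modules, but not with two.
\end{abstract}

\maketitle

\section{Overview}
\label{section:overview}

Let $A$ be a split quasi-hereditary algebra over a field $k$. The phrase
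``$\rmod{A}$ has a duality'' may refer to any of the following conditions
(see section~\ref{section:dualities} for the definitions):
\begin{enumerate}
\item[(I)] $\rmod{A}$ has a \emph{standard duality}: an involutive duality for which
every indecomposable tilting module has a nondegenerate symmetric form,
\item[(II)] $\rmod{A}$ has a \emph{strong duality}: an involutive duality
preserving the isomorphism class of each simple module,
\item[(III)] $\rmod{A}$ has an anti-autoequivalence preserving the isomorphism class of
each simple module.
\end{enumerate}
Each condition implies the next one. We decide whether the two implications can be
reversed.

Conditions (II) and (III) go back to Cline, Parshall and Scott \cite{CPS89} and to
Irving \cite{Ir90}; see also \cite{Xi94}. Either one suffices for BGG reciprocity. The
known routes to \emph{cellular} structures \cite{GL96} assume more:
\begin{enumerate}
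\item[(i)] K\"onig and Xi \cite{KX98} showed that $A$ is cellular if it has an involution
fixing each member of a complete set of primitive orthogonal idempotents.
\item[(ii)] Bellamy and Thiel \cite{BT22}, extending work of Andersen, Stroppel and
Tubbenhauer \cite{AST18}, showed that endomorphism algebras of tilting modules are
cellular when (I) holds.
\end{enumerate}
After defining standard dualities \cite[Df.~3.14]{BT22}, Bellamy and Thiel record the
expectation that these are closely related to strong dualities, at least for finite
highest weight categories. They do not state a formal conjecture. A given strong
duality can fail to be standard because of a harmless sign, so the substantial question
is whether it can always be replaced by a standard one, that is, whether (II) implies (I).
As far as we know, neither this implication nor (III)$\Rightarrow$(II) has been decided
before. Both are false.

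\begin{thm}\label{TH:main-one}
For every field $k$, there is a basic split quasi-hereditary $k$-algebra $A$ such that:
\begin{enumerate}
\item $\rmod{A}$ has a strong duality, but no standard duality.
\item No cellular algebra is Morita equivalent to $A$ or to its Ringel dual.
\item $\mathrm{M}_2(A)$ has an involution whose duality preserves all simple modules.
\end{enumerate}
If $\Char k\neq 2$, then $A$ can be chosen with three simple modules, and this
number is the least possible.
\end{thm}

\begin{thm}\label{TH:main-two}
For every field $k$, there is a split quasi-hereditary $k$-algebra satisfying
{\rm(III)} for which no anti-autoequivalence $D$ preserving the simple modules satisfies
$D^2\cong\id$. In particular, {\rm(II)} fails.
\end{thm}

We also describe exactly what separates the two kinds of duality. In any characteristic,
(I) is equivalent to $A$ being Morita equivalent to a cellular algebra
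(Corollary~\ref{CR:criterion}). When $\Char k\neq2$, a strong duality is standard if and
only if all simple modules have nonzero symmetric forms. When $\Char k=2$, they
always have such forms, so in that case Theorem~\ref{TH:main-one} shows that even this stronger way of
``fixing the simple modules'' is not enough.

\medskip

Scharlau \cite{Sch75} found an incidence algebra with an anti-automorphism and no involution,
and First \cite[\S8]{Fi15} showed that no ring Morita equivalent to it has an involution.
That algebra is quasi-hereditary, but it does not satisfy (III), since its
anti-automorphisms reverse the poset and so move simple modules. Our
algebras are closer in spirit to the twisted doubles of Deng and Xi \cite{DX95}. They
depend on a matrix, and the obstruction is the familiar condition on cyclic products
for a matrix to be symmetrizable.

\medskip

Section~\ref{section:hwc} collects facts about quasi-hereditary algebras, and
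section~\ref{section:dualities} translates dualities into anti-automorphisms.
The criterion for (I) is proved in section~\ref{section:counting}. The counterexamples
are built in section~\ref{section:examples}, and section~\ref{section:small} examines how
simple they can be. We close with two questions in section~\ref{section:questions}.

\medskip

{\bf Notation and conventions:} Algebras and modules are finite dimensional over $k$, and
$\rmod{A}$ is the category of right $A$-modules. Functors and (anti-)automorphisms are
$k$-linear. An \emph{involution} is an anti-automorphism whose square is the identity.
Paths in a quiver are composed from left to right. Cellular algebras are those of
\cite[Df.~1.1]{GL96}; in particular, the involution satisfies $(C^\lambda_{st})^*=C^\lambda_{ts}$
exactly, and not only modulo lower cells.

\section{Quasi-Hereditary Algebras}
\label{section:hwc}

Until the end of section~\ref{section:counting}, $A$ is a basic split quasi-hereditary
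algebra with weight poset $\Lambda$, and $\{e_\lambda\}_{\lambda\in\Lambda}$ is a complete
set of primitive orthogonal idempotents. We write $L(\lambda)$, $P(\lambda)=e_\lambda A$,
$\Delta(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$ for the simple, projective, standard,
costandard and tilting modules. Let $\FD$ be the class of modules filtered
by standard modules, and let $m_\lambda(X)$ be the multiplicity of $\Delta(\lambda)$ in $X\in\FD$.
We use the following facts; see \cite{CPS88}, \cite{Ri91} or \cite[Appendix]{Do98}.
\begin{enumerate}
\item[(F1)] $\Ext^1(\Delta(\lambda),\nabla(\mu))=0$, and $\Hom(\Delta(\lambda),\nabla(\mu))$
is $k$ if $\lambda=\mu$ and $0$ otherwise.
\item[(F2)] There are exact sequences
\[
0\to N(\lambda)\to P(\lambda)\to\Delta(\lambda)\to0,\qquad
0\to\Delta(\lambda)\to T(\lambda)\to Q(\lambda)\to 0,
\]
where $N(\lambda)$ is filtered by modules $\Delta(\mu)$ with $\mu>\lambda$, and $Q(\lambda)$ by modules
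$\Delta(\mu)$ with $\mu<\lambda$. The module $T(\lambda)$ is indecomposable, it is also
filtered by costandard modules, and $\dim T(\lambda)e_\lambda=1$.
\item[(F3)] The Ringel dual $A'=\End(\bigoplus_\lambda T(\lambda))$ is basic and split
quasi-hereditary, and $A''\cong A$.
\end{enumerate}

\begin{lem}\label{LM:resolutions}
For $X\in\FD$, there are exact sequences with all terms in $\FD$,
\[
0\to X'\to\bigoplus_\mu P(\mu)^{m_\mu(X)}\to X\to 0,\qquad
0\to X\to\bigoplus_\mu T(\mu)^{m_\mu(X)}\to X''\to0\ .
\]
\end{lem}

\begin{proof}
For $X=\Delta(\lambda)$, this is (F2). The claim passes to extensions by the horseshoe
construction, because $P(\mu)$ is projective and $\Ext^1(Y,T(\mu))=0$ for $Y\in\FD$.
\end{proof}

\section{Dualities}
\label{section:dualities}

We say that an anti-autoequivalence $D$ of $\rmod{A}$ \emph{preserves the simple modules} if
$DL(\lambda)\cong L(\lambda)$ for all $\lambda$. This is equivalent to
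$D\Delta(\lambda)\cong\nabla(\lambda)$ for all $\lambda$, and it implies $DT(\lambda)\cong T(\lambda)$.

\begin{dfn}
A \emph{duality} is an anti-autoequivalence $D$ together with a natural isomorphism
$\xi:\id\to D^2$ such that $D(\xi_X)\circ\xi_{DX}=\id_{DX}$ for all $X$.
A \emph{form} on $X$ is a morphism $b:X\to DX$. Its \emph{transpose} is $b^t=Db\circ\xi_X$.
The form is \emph{symmetric} if $b^t=b$, and \emph{nondegenerate} if it is an isomorphism.
A module with a nondegenerate symmetric form is a \emph{fixed point}.

A duality is \emph{strong} if it preserves the simple modules. It is \emph{standard} if, in
addition, every $T(\lambda)$ is a fixed point.
\end{dfn}

Call an anti-automorphism $\sigma$ of $A$ \emph{vertex-preserving} if $\sigma(e_\lambda)=e_\lambda$
for all $\lambda$. Any two complete sets of primitive orthogonal idempotents are conjugate
after reindexing. Hence, the existence of a vertex-preserving involution depends neither on
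the choice of the $e_\lambda$ nor on the order on $\Lambda$.

Let $D_\sigma X$ denote $\Hom_k(X,k)$ with the action $(fa)(x)=f(x\sigma(a))$. Morphisms
$X\to D_\sigma Y$ are the same as bilinear maps $b:X\times Y\to k$ satisfying
$b(xa,y)=b(x,y\sigma(a))$. The next lemma is standard; compare \cite{Xi94} and
\cite[\S\S6--7]{Fi15}.

\begin{lem}\label{LM:dictionary}
\begin{enumerate}
\item[(i)] Up to isomorphism, the anti-autoequivalences preserving the simple modules are the
functors $D_\sigma$ with $\sigma$ vertex-preserving.
\item[(ii)] The natural isomorphisms $\xi:\id\to D_\sigma^2$ are the maps
$\xi_X(x)(f)=f(xu)$, where $u\in A^\times$ satisfies $\sigma^2(a)=u^{-1}au$ for all $a\in A$.
\item[(iii)] Such a pair $(D_\sigma,\xi)$ is a duality if and only if $u\sigma(u)=1$. In this
case, $b^t(x,y)=b(y,xu)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Composing $D$ with $\Hom_k(-,k)$ gives an equivalence between the module categories of
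the basic algebras $A$ and $A^{\mathrm{op}}$. It is induced by an algebra isomorphism, so
$D\cong D_\sigma$ for some $\sigma$. Now, $D_\sigma$ preserves the simple modules if and only if
$\sigma(e_\lambda)A\cong e_\lambda A$ for all $\lambda$. If so, a single unit conjugates each
$\sigma(e_\lambda)$ to $e_\lambda$, and composing $\sigma$ with an inner automorphism does not
change $D_\sigma$ up to isomorphism.

(ii) The module $D_\sigma^2X$ is $X$ with the action twisted by $\sigma^2$. A natural linear
bijection $X\to X$ is right multiplication by a unit $u$, and it respects the actions if and
only if $au=u\sigma^2(a)$ for all $a$.

(iii) The map $D(\xi_X)\circ\xi_{DX}$ sends $f$ to $x\mapsto f(xu\sigma(u))$. The formula for $b^t$
follows from the definition of $\xi$.
\end{proof}

A pair $(\sigma,u)$ as in (iii) is an \emph{anti-structure} in the sense of Wall \cite{Wa70}.
Thus, strong dualities are given by anti-structures with $\sigma$ vertex-preserving.

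Whenever $\sigma$ is vertex-preserving and $\sigma^2(a)=u^{-1}au$, the unit $u$ commutes with the $e_\lambda$. We then write
$u_\lambda=e_\lambda u$, and we let $\bar u_\lambda\in k^\times$ be its residue modulo
$\rad(e_\lambda Ae_\lambda)$.

The following two constructions are taken from \cite[\S7]{Fi15}; the second one is attributed there to
earlier authors.

\begin{lem}\label{LM:involutions}
Let $(\sigma,u)$ be an anti-structure.
\begin{enumerate}
\item[(i)] If $w\in A^\times$ and $u\sigma(w)=w$, then $a\mapsto w\sigma(a)w^{-1}$ is an involution.
\item[(ii)] $\mathrm{M}_2(A)$ has an involution that differs from
$(a_{ij})\mapsto(\sigma(a_{ji}))$ by an inner automorphism.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), the square of the map sends $a$ to $w\sigma(w)^{-1}\sigma^2(a)\sigma(w)w^{-1}=u\sigma^2(a)u^{-1}=a$.
For (ii), apply the same computation to $\mathrm{M}_2(A)$ and
$w=\left[\begin{smallmatrix}0&1\\u&0\end{smallmatrix}\right]$.
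\end{proof}

\section{Counting Symmetric Forms}
\label{section:counting}

Fix a strong duality $D$, given by $(\sigma,u)$. Put $\Bil(X,Y)=\Hom(X,DY)$, and let
$\Sym(X)\subseteq\Bil(X,X)$ be the space of symmetric forms. By (F1), the functor $\Bil$ is exact
in each variable on $\FD$, and
\[
\dim\Bil(X,Y)=\sum_\lambda m_\lambda(X)m_\lambda(Y)\qquad\text{for } X,Y\in\FD\ .
\]
For $X\in\FD$, we define
\[
s(X)=\sum_\lambda\binom{m_\lambda(X)+1}{2},\qquad \delta(X)=s(X)-\dim\Sym(X)\ .
\]

\begin{lem}\label{LM:defect}
Let $0\to X'\to X\to X''\to0$ be exact with terms in $\FD$, and let $\rho:\Sym(X)\to\Sym(X')$ be
the restriction map. Then
\[
\delta(X)=\delta(X'')+s(X')-\dim\im\rho\ \geq\ \delta(X'')+\delta(X')\ .
\]
Equality holds if the sequence splits. Moreover, $\delta\geq0$ on $\FD$.
\end{lem}

\begin{proof}
If $b\in\ker\rho$, then $b|_{X'\times X}$ factors through $X'\times X''$. This defines a map
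$\ker\rho\to\Bil(X',X'')$. A form in its kernel vanishes on $X'\times X$, and by symmetry on
$X\times X'$, so the kernel is $\Sym(X'')$. The map is onto: extend $c\in\Bil(X',X'')$ to
$\Bil(X,X'')$, pull the extension back to a form $\tilde c$ on $X$, and take
$b=\tilde c+\tilde c^{\,t}$. Therefore,
\[
\dim\Sym(X)=\dim\Sym(X'')+\dim\Bil(X',X'')+\dim\im\rho\ .
\]
Since $s(X)=s(X')+s(X'')+\dim\Bil(X',X'')$, the formula and the inequality follow. If the sequence
splits, then $\rho$ is onto. Finally, $\delta(\Delta(\lambda))\in\{0,1\}$, so $\delta\geq0$ by induction.
\end{proof}

\begin{lem}\label{LM:one-step}
Let $\lambda\in\Lambda$.
\begin{enumerate}
\item[(i)] $\delta(T(\lambda))=\delta(Q(\lambda))$ if and only if $T(\lambda)$ is a fixed point.
\item[(ii)] $\delta(P(\lambda))=\delta(N(\lambda))$ if and only if there is a unit $w_\lambda$ of
$e_\lambda Ae_\lambda$ with $u\sigma(w_\lambda)=w_\lambda$.
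\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $T=T(\lambda)$. By Lemma~\ref{LM:defect}, the equality holds if and only if some symmetric
form on $T$ has nonzero restriction to $\Delta(\lambda)$. The line $Te_\lambda$ generates $\Delta(\lambda)$,
and $(DT)e_\lambda$ maps bijectively onto $(D\Delta(\lambda))e_\lambda$. Hence, $b:T\to DT$ has nonzero
restriction if and only if it is nonzero on $Te_\lambda$. This holds if $b$ is nondegenerate.
Conversely, if it holds, then $b$ followed by an isomorphism $DT\to T$ is not nilpotent, so it is
invertible because $\End(T)$ is local.

(ii) Write $P=P(\lambda)$, $N=N(\lambda)$, $E=e_\lambda Ae_\lambda$ and $J=\rad E$. Define
$\theta:E\to E$ by $\theta(a)=u\sigma(a)$; it preserves $J$. The forms on $P$ correspond to the linear
functionals $f$ on $E$ via $b(x,y)=f(y\sigma(x))$, and transposition corresponds to
$f\mapsto f\circ\theta$. Thus $\dim\Sym(P)=\dim E^\theta$, where $E^\theta$ is the fixed space of $\theta$.

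The restriction map $\Bil(P,P)\to\Bil(N,N)$ is onto. As $m_\lambda(N)=0$, its kernel has
dimension $1$. The kernel is therefore spanned by the form corresponding to the residue map $E\to k$,
which vanishes on $N\times N$ because $N\subseteq\rad P$. It follows that $\Bil(N,N)\cong\Hom_k(J,k)$
compatibly with transposition, so $\dim\Sym(N)=\dim J^\theta$. Since $s(P)=s(N)+1$, we get
\[
\delta(P)-\delta(N)=1-(\dim E^\theta-\dim J^\theta)\ .
\]
This vanishes if and only if $\theta$ fixes an element of $E\setminus J$.
\end{proof}

\begin{thm}\label{TH:standard}
The following conditions on the strong duality $D$ are equivalent:
\begin{enumerate}
\item[(a)] $D$ is standard.
\item[(b)] $\delta(X)=0$ for all $X\in\FD$.
\item[(c)] There is $w\in A^\times$, commuting with all the $e_\lambda$, such that $u\sigma(w)=w$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{LM:one-step} shows that (b) implies (a) and (c); take $w=\sum_\lambda w_\lambda$.

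Assume (a). We show that $\delta(T(\lambda))=0$ by induction on $\lambda$. By
Lemma~\ref{LM:resolutions}, $Q(\lambda)$ embeds in a sum of modules $T(\mu)$ with $\mu<\lambda$, with
cokernel in $\FD$. Hence $\delta(Q(\lambda))=0$ by Lemma~\ref{LM:defect}, and $\delta(T(\lambda))=0$ by
Lemma~\ref{LM:one-step}(i). Applying Lemmas~\ref{LM:resolutions} and~\ref{LM:defect} to an arbitrary
$X\in\FD$ now gives (b).

Assume (c). Then $N(\lambda)$ is a quotient of a sum of modules $P(\mu)$ with $\mu>\lambda$, with kernel in
$\FD$. Descending induction and Lemma~\ref{LM:one-step}(ii) give $\delta(P(\lambda))=0$ for all $\lambda$,
and (b) follows as before.
\end{proof}

\begin{remark}\label{RM:signs}
We have $\bar u_\lambda^2=1$, and the forms on $L(\lambda)$ satisfy $b^t=\bar u_\lambda b$.
Condition (c) forces $\bar u_\lambda=1$ for all $\lambda$. If $\Char k\neq2$, the converse holds, with
$w=1+u$. So in this case, $D$ is standard if and only if all simple modules are fixed points.
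If $\Char k=2$, then the simple modules are fixed points of every strong duality.
\end{remark}

To bring in cellular algebras, we need the following lemma. For $\Char k\neq2$, compare \cite{KX99}.
In characteristic $2$, a cellular involution need not fix any primitive idempotent, so we
modify the involution instead of restricting it.

\begin{lem}\label{LM:cellular}
If $A$ is Morita equivalent to a cellular algebra $B$, then $A$ has a vertex-preserving involution.
\end{lem}

\begin{proof}
We may identify $A$ with $eBe$, where $e=\sum_\lambda e_\lambda$ and the $e_\lambda$ are primitive in $B$.
Let $*$ be the cellular involution, and let $L$ be the simple $B$-module with $Le_\lambda\neq0$.
By \cite[\S\S2--3]{GL96}, $L$ is a quotient of a cell module. Thus, $L$ is spanned by vectors $c_s$, it has a
nondegenerate symmetric bilinear form $\phi$ with $\phi(va,v')=\phi(v,v'a^*)$, and the elements $C_{st}$ of the
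corresponding cell act by $vC_{st}=\phi(v,c_s)c_t$.

Choose $s$ with $c_se_\lambda\neq0$ and put $x_\lambda=e_\lambda^*C_{ss}e_\lambda$. Then $x_\lambda^*=x_\lambda$,
and $x_\lambda$ acts on $L$ by $v\mapsto\phi(v,c_se_\lambda)c_se_\lambda$. This map is nonzero, so
$x_\lambda\notin\rad B$. As $e_\lambda$ and $e_\lambda^*$ are primitive, there is
$y_\lambda\in e_\lambda Be_\lambda^*$ with $y_\lambda x_\lambda=e_\lambda$ and $x_\lambda y_\lambda=e_\lambda^*$.
Put $x=\sum_\lambda x_\lambda$ and $y=\sum_\lambda y_\lambda$. Then $yx=e$, $xy=e^*$, $x^*=x$ and
$y^*=y^*xy=(xy)^*y=y$. Consequently, $a\mapsto ya^*x$ is an involution of $eBe$ fixing every $e_\lambda$.
\end{proof}

\begin{cor}\label{CR:criterion}
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\rmod{A}$ has a standard duality.
\item[(b)] $A$ has a vertex-preserving involution.
\item[(c)] $A$ is Morita equivalent to a cellular algebra.
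\item[(d)] The Ringel dual $A'$ is Morita equivalent to a cellular algebra.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{TH:standard} and Lemma~\ref{LM:involutions}(i), (a) implies (b). For the converse, apply
Theorem~\ref{TH:standard} with $u=w=1$. That (b) implies (c) is the result of K\"onig and Xi quoted in
section~\ref{section:overview}, and (c) implies (b) by Lemma~\ref{LM:cellular}.

Assume (a), and let $b$ be an orthogonal sum of nondegenerate symmetric forms on the modules $T(\lambda)$.
Then $f\mapsto b^{-1}\circ Df\circ b$ is an involution of $A'$ that fixes the projections onto the summands.
Applying (b)$\Rightarrow$(c) to $A'$ gives (d). We have now shown (c)$\Rightarrow$(d) for all $A$, and the converse follows
from $A''\cong A$.
\end{proof}

\section{Counterexamples}
\label{section:examples}

We treat all characteristics together, using a commutative $k$-algebra $R$ and a unit
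$\kappa\in R$ with $\kappa^2=1$ and $\kappa\neq1$:
\[
(R,\kappa)=
\begin{cases}
(k,\,-1)&\text{if }\Char k\neq2,\\
(k[\veps]/(\veps^2),\,1+\veps)&\text{if }\Char k=2.
\end{cases}
\]

\subsection{The Algebras}

Let $\pi:S\to M$ be a surjection of nonempty finite sets, and let $G=(g_{st})_{s,t\in S}$ be a matrix over $R$.
Consider the quiver whose vertices are $0$, the elements of $M$, a vertex $\infty$ and, only when $\Char k=2$,
a vertex $\omega$. Order the vertices linearly so that $0<M<\infty<\omega$. The \emph{ascending} arrows are
\[
a_s:0\to\pi(s),\qquad b_s:\pi(s)\to\infty\quad(s\in S),\qquad c:\infty\to\omega\ ,
\]
where $c$ is present only when $\Char k=2$. For each ascending arrow $x$, there is a \emph{descending} arrow $x^*$ in the
opposite direction. We read elements of $R$ as combinations of loops at $\infty$, by putting $1=e_\infty$ and
$\veps=cc^*$. Define $A(G)$ to be the path algebra modulo the relations
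\begin{equation}\label{EQ:relations}
a_s^*a_t=b_s\,g_{st}\,b_t^*,\qquad b_s^*b_t=0\quad(s,t\in S),\qquad c^*c=0\ .
\end{equation}
A path is called \emph{normal} if it has the form $pq^*$, where $p$ and $q$ are ascending paths, possibly trivial, that end
at the same vertex, and $q^*$ is the reverse of $q$. That vertex is the \emph{peak} of the path.

\begin{lem}\label{LM:quasi-hereditary}
The normal paths form a basis of $A(G)$, and $A(G)$ is basic and split quasi-hereditary.
\end{lem}

\begin{proof}
Use \eqref{EQ:relations} as reductions from left to right. The left hand sides account for all the paths consisting of a
descending arrow followed by an ascending one. Two such words cannot overlap, and every term produced by a reduction
contains fewer arrows $a_s^*$. By the Diamond Lemma \cite{Be78}, the irreducible paths form a basis, and these are the
normal paths. Reductions never shorten a path, and normal paths have length at most $6$. Hence, the arrows generate a
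nilpotent ideal, and $A=A(G)$ is basic and split.

Reductions also never lower the largest vertex visited by a path. Therefore, the ideal $J_v$ generated by the vertices
$\geq v$ is spanned by the normal paths with peak $\geq v$. Let $\bar A$ be the quotient of $A$ by the ideal generated by
the vertices $>v$. Then $e_v\bar Ae_v=k$, the ascending paths ending at $v$ form a basis of $\bar Ae_v$, and their reverses form a basis of
$e_v\bar A$. Thus, multiplication $\bar Ae_v\otimes_ke_v\bar A\to\bar Ae_v\bar A$ is bijective, and the ideals $J_v$ form a
heredity chain.
\end{proof}

In particular, $e_\infty A(G)e_\infty=R$.

\begin{lem}\label{LM:existence}
Suppose there are units $\kappa_s\in R$ with $g_{ts}=\kappa_sg_{st}$ for all $s,t\in S$. Then $A(G)$
satisfies {\rm(III)}. If $\kappa_s=\kappa$ for all $s$, then $A(G)$ satisfies {\rm(II)}.
\end{lem}

\begin{proof}
Define $\sigma$ on the generators by fixing the vertices and setting
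\[
a_s\leftrightarrow a_s^*,\qquad c\leftrightarrow c^*,\qquad b_s\mapsto\kappa_sb_s^*,\qquad b_s^*\mapsto b_s\ ,
\]
and extend it anti-multiplicatively. Then $\sigma$ fixes $R$ pointwise, and
\[
\sigma(b_sg_{st}b_t^*)=b_t\,g_{st}\kappa_s\,b_s^*=b_tg_{ts}b_s^*=a_t^*a_s=\sigma(a_s^*a_t)\ .
\]
The other relations are clearly respected. The resulting map $A(G)\to A(G)$ is onto, so it is a vertex-preserving
anti-automorphism.

Suppose $\kappa_s=\kappa$ for all $s$, and put $u=1-e_\infty+\kappa$. Then $u^2=1$ and $\sigma(u)=u$.
Both $\sigma^2$ and conjugation by $u$ fix the vertices, $a_s$ and $a_s^*$, send $b_s$ to $b_s\kappa$, and send $b_s^*$ to $\kappa b_s^*$.
When $\Char k=2$, both also fix $c$ and $c^*$, since $\veps c=0$ and $c^*\veps=0$. Thus $(\sigma,u)$ is an anti-structure,
and Lemma~\ref{LM:dictionary} applies.
\end{proof}

\subsection{The Obstruction}

For the rest of this section, $S=M=\{1,\dots,n\}$ and $\pi=\id$.

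\begin{lem}\label{LM:obstruction}
Let $\tau$ be a vertex-preserving anti-automorphism of $A=A(G)$. Suppose that $\tau^2(a)=u^{-1}au$ for some $u\in A^\times$ and all $a\in A$, and put
$r=\bar u_0^{-1}u_\infty\in R^\times$. Then, for all $i_1,\dots,i_m\in M$,
\[
g_{i_2i_1}g_{i_3i_2}\cdots g_{i_1i_m}=r^m\,g_{i_1i_2}g_{i_2i_3}\cdots g_{i_mi_1}\ .
\]
\end{lem}

\begin{proof}
The map $\tau$ restricts to an automorphism of $R=e_\infty Ae_\infty$. Its square is trivial, because $R$ is commutative.
If $\Char k=2$, then $\tau(\veps)=\gamma\veps$ with $\gamma\in k$ and $\gamma^2=1$, so $\gamma=1$. Hence, $\tau$ fixes $R$ pointwise in all cases.

By Lemma~\ref{LM:quasi-hereditary}, for $i\in M$ we have
\begin{gather*}
e_iAe_\infty=b_iR,\qquad e_\infty Ae_i=Rb_i^*,\qquad e_iAe_i=ke_i\oplus b_iRb_i^*,\\
e_0Ae_i=ka_i\oplus\bigoplus_la_lb_lRb_i^*,\qquad
e_iAe_0=ka_i^*\oplus\bigoplus_lb_iRb_l^*a_l^*\ .
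\end{gather*}
Moreover, the maps $x\mapsto b_ix$ and $x\mapsto b_jxb_i^*$ are injective on $R$. We can therefore write
\[
\tau(a_i)=\alpha_ia_i^*+y_i,\quad\tau(a_i^*)=\alpha_i'a_i+y_i',\quad
\tau(b_i)=\beta_ib_i^*,\quad\tau(b_i^*)=b_i\beta_i'\ ,
\]
where $\alpha_i,\alpha_i'\in k$, $\beta_i,\beta_i'\in R$, $y_i\in\bigoplus_lb_iRb_l^*a_l^*$ and $y_i'\in\bigoplus_la_lb_lRb_i^*$.

The relations \eqref{EQ:relations} imply $b_l^*a_l^*a_j=0$ and $a_j^*a_lb_l=0$ for all $j,l$. It follows that
$\tau(a_j)\tau(a_i^*)=\alpha_j\alpha_i'\,a_j^*a_i$. Applying $\tau$ to $a_i^*a_j=b_ig_{ij}b_j^*$ thus yields
\begin{equation}\label{EQ:entries}
\alpha_j\alpha_i'\,g_{ji}=\beta_j'\beta_i\,g_{ij}\ .
\end{equation}

Next, compare $\tau^2(a_i^*)$ with $u^{-1}a_i^*u$ modulo $\rad^2A$. This gives $\alpha_i\alpha_i'=\bar u_i^{-1}\bar u_0$.
Also, $\tau^2(b_i)=b_i\beta_i\beta_i'$, whereas $u^{-1}b_iu=\bar u_i^{-1}b_iu_\infty$, because $b_iRb_i^*\cdot b_i=0$.
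Hence $\beta_i\beta_i'=\bar u_i^{-1}u_\infty=r\alpha_i\alpha_i'$.
Now multiply the equations \eqref{EQ:entries} for $(i,j)=(i_1,i_2),\dots,(i_m,i_1)$, and cancel the unit
$\prod_l\alpha_{i_l}\alpha_{i_l}'$.
\end{proof}

We apply this to the matrix
\[
K=\begin{bmatrix}0&1&1\\ \kappa&0&1\\ \kappa&\kappa&0\end{bmatrix},
\]
which satisfies $K_{ji}=\kappa K_{ij}$. If the upper left $3\times3$ block of $G$ is $K$, then Lemma~\ref{LM:obstruction}, applied
to the sequence $1,2,3$, gives $\kappa^2=r^3\kappa$. That is,
\begin{equation}\label{EQ:cube}
r^3=\kappa\neq1\ .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{TH:main-one}, parts (1)--(3)]
Let $A=A(K)$. It has a strong duality by Lemma~\ref{LM:existence}. If it had a vertex-preserving involution,
we could take $u=1$ in Lemma~\ref{LM:obstruction}. Then $r=1$, contrary to \eqref{EQ:cube}. Parts (1) and (2) now follow from
Corollary~\ref{CR:criterion}, and part (3) from Lemma~\ref{LM:involutions}(ii).
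\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:main-two}]
Let $G=\left[\begin{smallmatrix}K&0\\0&1\end{smallmatrix}\right]$, a $4\times4$ matrix. Lemma~\ref{LM:existence}, with
$(\kappa_s)=(\kappa,\kappa,\kappa,1)$, shows that $A(G)$ satisfies (III). Suppose $D$ preserves the simple modules and $D^2\cong\id$.
By Lemma~\ref{LM:dictionary}, there is a vertex-preserving anti-automorphism whose square is inner.
Lemma~\ref{LM:obstruction}, applied to the one-term sequence $4$, gives $r=1$. This contradicts \eqref{EQ:cube}.
\end{proof}

\begin{remark}
Counting normal paths shows that $A(K)$ has dimension $62$ if $\Char k\neq2$, and $126$ if $\Char k=2$. The algebra in the proof of
Theorem~\ref{TH:main-two} has dimension $98$ or $198$, respectively. Since the obstructions do not involve the order on the weights,
changing the highest weight structure does not remove them.
\end{remark}

\section{Small Examples and Graded Algebras}
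\label{section:small}

The next proposition and example prove the last assertion of Theorem~\ref{TH:main-one}.

\begin{prp}\label{PR:two-simples}
If a split quasi-hereditary algebra has at most two simple modules, then {\rm(III)} implies {\rm(I)}.
\end{prp}

\begin{proof}
We may assume that $A$ is basic and that $\Lambda=\{0,1\}$ with $1$ maximal. Then $e_1Ae_1=k$, $A/Ae_1A=k$ and
$Ae_1A\cong Ae_1\otimes_ke_1A$. Put $U=e_0Ae_1$ and $U'=e_1Ae_0$. We have
\[
A=ke_0\oplus ke_1\oplus U\oplus U'\oplus(U\otimes U')\ ,
\]
and $U'U\subseteq\rad(e_1Ae_1)=0$. Condition (III) implies $\dim U=\dim U'$. Any linear isomorphism $U\to U'$, together with its inverse,
extends to a vertex-preserving involution. Now use Corollary~\ref{CR:criterion}.
\end{proof}

\begin{example}\label{EX:three-simples}
Assume $\Char k\neq2$. Let $M=\{1\}$, let $S=S_1\sqcup S_2\sqcup S_3$ with $|S_i|=i$, and put $g_{st}=K_{ij}$ for $s\in S_i$, $t\in S_j$.
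Then $A=A(G)$ has three simple modules, and it has a strong duality by Lemma~\ref{LM:existence}. We show that it has no
vertex-preserving involution. Parts (1)--(3) of Theorem~\ref{TH:main-one} then hold for $A$, as before.

Let $U$, $U'$, $W$, $W'$ be the spans of the $a_s$, $a_s^*$, $b_s$, $b_s^*$, respectively. Let $U_i\subseteq U$ and $U_i'\subseteq U'$ be the
subspaces indexed by $S_i$. Define isomorphisms $\varphi:U\to W'$ and $\varphi':U'\to W$ by $\varphi(a_s)=b_s^*$ and $\varphi'(a_s^*)=b_s$.
The algebra $A$ is graded by path length, and the degree $2$ part of $e_1Ae_1$ is $W\otimes W'$. Multiplication is a map
$\Phi:U'\otimes U\to W\otimes W'$ with
\[
\Phi(x'\otimes x)=K_{ij}\,\varphi'x'\otimes\varphi x\qquad(x'\in U_i',\ x\in U_j)\ .
\]
A vertex-preserving involution would induce a graded one. This would give isomorphisms $\gamma:U\to U'$ and $\eta:W\to W'$
such that $\Phi$ intertwines the maps
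\[
x'\otimes x\mapsto\gamma x\otimes\gamma^{-1}x'\qquad\text{and}\qquad w\otimes w'\mapsto\eta^{-1}w'\otimes\eta w\ .
\]

We have $\ker\Phi=\bigoplus_iU_i'\otimes U_i$, and every pure tensor in this space lies in a single summand. As
$\gamma U_i\otimes\gamma^{-1}U_i'\subseteq\ker\Phi$, each $\gamma U_i$ is contained in some $U_l'$. The dimensions of the $U_i$ are distinct, so
$\gamma U_i=U_i'$ for all $i$. Thus, for $i\neq j$, $x'\in U_i'$ and $x\in U_j$,
\[
K_{ji}\,\varphi'\gamma x\otimes\varphi\gamma^{-1}x'=K_{ij}\,\eta^{-1}\varphi x\otimes\eta\varphi'x'\ .
\]
Fixing $x'\neq0$, we see that $\varphi'\gamma=\lambda_j\eta^{-1}\varphi$ on $U_j$ for some $\lambda_j\in k^\times$. This holds for each $j$, and so
$\eta\varphi'=\lambda_i\varphi\gamma^{-1}$ on $U_i'$. Substituting gives $K_{ji}\lambda_j=K_{ij}\lambda_i$, that is, $\lambda_j=-\lambda_i$ for all $i\neq j$.
Three nonzero scalars cannot satisfy this.
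\end{example}

When $\Char k=2$, the relations of $A(K)$ are not homogeneous. This is unavoidable.

\begin{prp}
Let $\Char k=2$, and let $A$ be a basic split quasi-hereditary algebra that is isomorphic to
$\gr A=\bigoplus_i\rad^iA/\rad^{i+1}A$. Then {\rm(II)} implies {\rm(I)}.
\end{prp}

\begin{proof}
Let $(\sigma,u)$ give a strong duality. By Remark~\ref{RM:signs}, $u\in1+\rad A$, so conjugation by $u$ is trivial on $\gr A$.
Therefore, $\sigma$ induces a vertex-preserving involution of $\gr A\cong A$, and Corollary~\ref{CR:criterion} applies.
\end{proof}

\section{Questions}
\label{section:questions}

Our arguments leave the following points open.

\begin{que}
In characteristic $2$, what is the least number of simple modules of an algebra satisfying {\rm(II)} but not {\rm(I)}?
It is at least three by Proposition~\ref{PR:two-simples}, and $A(K)$ has six.
\end{que}

\begin{que}
Is every split quasi-hereditary algebra with a strong duality \emph{derived} equivalent to a cellular algebra?
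\end{que}

\end{document}
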